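# Lax pairs for non-commutative and quantum Painlevé equations of type $E_8^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Yamada's Lax pair for the $q$-Painlevé equation of type $E_8^{(1)}$ to unknowns $f,g$ in an arbitrary division algebra, with no commutation relation assumed. One proof covers the elliptic, multiplicative and additive equations. As special cases we obtain Lax pairs for quantum and matrix versions of all three.

## 1. Introduction

**Commuting unknowns.** Yamada [Y1] gave an explicit Lax pair for the $q$-Painlevé equation of type $E_8^{(1)}$. Lax pairs for the elliptic equation are due to Yamada [Y2], Rains [R1] and Noumi–Tsujimoto–Yamada [NTY]. Ormerod and Rains [OR] extended them to elliptic Garnier systems. Rains [R2] constructed Lax pairs of every even order and isomonodromic flows in any rank. His theory uses non-commutative surfaces, but the unknowns of his nonlinear equations are commuting coordinates on a moduli space.

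**Non-commuting unknowns.** Here the highest equation for which I know a Lax pair is $q$-$P_{\rm VI}$, of type $D_5^{(1)}$. Its quantum version was treated by Hasegawa [H], its matrix version by Kawakami [K], and general non-commutative versions by Doliwa [D] and Bobrova [B]. See also the recent hierarchy [N]. In type $E_8^{(1)}$, Moriyama and Yamada [MY] quantized the Weyl group action. Bobrova [B, Introduction] leaves open the construction of a non-commutative elliptic Painlevé equation in explicit coordinates.

**New results.** For the time direction used in [Y1, NTY], we prove the following in the elliptic, multiplicative and additive cases.

1. An explicit Painlevé equation of type $E_8^{(1)}$ over any division $\mathbb C$-algebra is equivalent, up to simultaneous conjugation, to the compatibility of an explicit $2\times2$ Lax pair (Theorem 1).
2. This equation preserves a one-parameter family of commutation relations. This gives quantum equations of type $E_8^{(1)}$ with Lax pairs (Theorem 2).
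3. For matrix unknowns the equation has explicit first integrals (Theorem 3).

Yamada's pair is the commutative multiplicative case (§5). The commutative construction does not carry over directly, because the Lax matrix cannot keep all eight scalar singular points unless $fg=gf$ (Remark 2). We prescribe seven of them. In the multiplicative case the eighth becomes $u_8P$, where $P$ is a deformed group commutator.

We borrow three ideas. The factorized form of a symmetric difference system is from [OR]. Lifting plane birational maps modulo conjugation is from Usnich [U]. The difference operators in §6 are modelled on Rains's non-commutative $\mathbb P^1\times\mathbb P^1$ [R2] and the coordinates of [Y3].

## 2. Statements

### Theta functions

Let $[z]$ denote $z$, $e^{z/2}-e^{-z/2}$, or the Weierstrass function $\sigma(z)$. These are the additive, multiplicative and elliptic cases. Let $\Gamma$ be the zero set of $[z]$. Let $\Theta_n(h)$ be the span of the products $\prod_{j=1}^n[z-c_j]$ with $\sum c_j=h$. In the first two cases it is, respectively,

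$$\Big\{\sum_{j=0}^n t_jz^j:\ t_{n-1}=-ht_n\Big\},\qquad \Big\{\sum_{j=0}^n t_je^{(j-n/2)z}:\ t_0=(-1)^ne^ht_n\Big\}.$$

The following facts are classical in the elliptic case and follow from these descriptions in the other two.

* **(T1)** $\dim\Theta_n(h)=n$ and $\Theta_m(h)\Theta_n(h')\subset\Theta_{m+n}(h+h')$. The substitution $z\mapsto\eta-z$ maps $\Theta_n(h)$ to $\Theta_n(n\eta-h)$ and fixes each element of $\Theta_2(\eta)$.
* **(T2)** If $n\ge2$ and $\theta\in\Theta_n(h)$ vanishes at $c$, then $\theta/[z-c]\in\Theta_{n-1}(h-c)$.
* **(T3)** If $c_1,\dots,c_n$ are distinct modulo $\Gamma$ and $\theta\in\Theta_n(\sum c_j)$, then $\sum_i\theta(c_i)/\prod_{j\ne i}[c_i-c_j]=0$.
* **(T4)** $\Theta_2(\eta)$ has a basis $a,b$ with $b(z)a(w)-a(z)b(w)=[z-w][z+w-\eta]$.
* **(T5)** If $\theta\in\Theta_{10}(5\eta)$, then $(\theta(z)-\theta(\eta-z))/[2z-\eta]\in\Theta_6(3\eta)$.

### The equation

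Fix $h_1,h_2,u_1,\dots,u_8\in\mathbb C$. Put $s=\sum u_i$ and $\delta=2h_1+2h_2-s$. Assume that $\delta\notin\Gamma$, that $u_1,\dots,u_7$ are distinct modulo $\Gamma$, and that $h_1-h_2+n\delta\notin\Gamma$ for all $n\in\mathbb Z$. Set

$$\eta_{2n}=h_1-n\delta,\qquad \eta_{2n+1}=h_2+n\delta .$$

Then for all $k$,

$$\eta_{k-1}+2\eta_k+\eta_{k+1}=s,\qquad \eta_k+\eta_{k+1}=\eta_{k+2}+\eta_{k+3},\qquad \eta_k-\eta_{k+1}\notin\Gamma. \tag{1}$$

Choose a basis $a_k,b_k$ of $\Theta_2(\eta_k)$ as in (T4), and put $\xi_k=b_k/a_k$.

Let $K$ be a division $\mathbb C$-algebra. We write $K\Theta_n(h)$ for $K\otimes\Theta_n(h)$, a space of $K$-valued functions of $z\in\mathbb C$. Call a pair $(x,y)\in K^2$ **admissible** if $xy\ne yx$, or if $x,y$ commute and are algebraically independent. Equivalently, the division algebra they generate is not a field of transcendence degree at most one.

For a sequence $x_k\in K\setminus\mathbb C$ put

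$$X_k(z)=a_k(z)x_k-b_k(z).$$

This is invertible for every $z$, and its values commute with each other. Define

$$N_k=\begin{cases}a_k^2\,X_{k+1}X_k^{-1}X_{k-1},&k\text{ odd},\\ a_k^2\,X_{k-1}X_k^{-1}X_{k+1},&k\text{ even},\end{cases}
\qquad
\ell_k(\theta)=\sum_{i=1}^7\frac{[u_i+u_8-\eta_k]}{\prod_{j\le7,\,j\ne i}[u_i-u_j]}\,\theta(u_i).$$

Our **non-commutative Painlevé equation** is

$$\ell_k(N_k)=0\qquad(k\in\mathbb Z). \tag{P}$$

We write $(x_0,x_1,x_2,x_3)=(f,g,\bar f,\bar g)$. For commuting unknowns, (P) is the usual equation of type $E_8^{(1)}$ (Remark 1).

### The Lax pair

By (T3), the nonzero functional $\ell_k$ vanishes on $\Theta_6(s-\eta_k)$. By (T2), evaluation at $u_1,\dots,u_7$ is injective on this six-dimensional space. So $\ell_k(N_k)=0$ holds exactly when there is a $Q_k\in K\Theta_6(s-\eta_k)$, necessarily unique, such that

$$\Delta_k:=Q_k-N_k\quad\text{vanishes at }u_1,\dots,u_7 .$$

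Put

$$B(z)=\begin{pmatrix}a_1X_0&X_1\\ Q_1&a_1X_2\end{pmatrix}.$$

This matrix is singular exactly where $\Delta_1$ vanishes. A **gauge matrix** is a matrix

$$\Lambda(z)=\begin{pmatrix}\lambda_1&0\\ t(z)&\lambda_2\end{pmatrix},\qquad\lambda_1,\lambda_2\in K^\times,\quad t\in K\Theta_2(h_1).$$

The Lax pair is

$$\Phi(z+\delta)=A(z)\Phi(z),\qquad \Phi(z)=C(z)\bar\Phi(z), \tag{2}$$

where $A(z)=B(z)B(h_1-z)^{-1}$ and $C(z)=B(h_1-z)\Lambda(z)$.

**Theorem 1.**

(a) Every admissible pair $(x_0,x_1)=(f,g)$ extends to a unique solution $(x_k)_{k\in\mathbb Z}$ of (P). All pairs $(x_k,x_{k+1})$ are admissible, and $B(z)$ is invertible off a discrete set.

(b) Let $(f',g')$ be any admissible pair. Build $B'$ and $A'$ from it in the same way, with all indices $k$ raised by two, so that the parameters are $(h_1-\delta,h_2+\delta)$. The compatibility condition

$$A(z)C(z)=C(z+\delta)A'(z) \tag{3}$$

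holds for some gauge matrix $\Lambda$ if and only if $(f',g')=(\gamma^{-1}\bar f\gamma,\ \gamma^{-1}\bar g\gamma)$ for some $\gamma\in K^\times$.

The conjugation in (b) is unavoidable, since $\Lambda$ can be replaced by $\Lambda\gamma$.

For $\hbar\in\mathbb C$, call an admissible pair $(x_0,x_1)$ an **$\hbar$-pair** if

$$X_0\tilde X_1=X_1\tilde X_0\quad\text{for some nonzero }\tilde X_j\in K\Theta_2(\eta_j+\hbar),\ j=0,1. \tag{4}$$

For $(x_2,x_3)$, raise the indices by two.

**Theorem 2.** Non-commuting $\hbar$-pairs exist, in a suitable $K$, for every $\hbar\notin\Gamma$. If $(f,g)$ is an $\hbar$-pair, then so is $(\bar f,\bar g)$. In the multiplicative coordinates of [Y1] (see §5), with $p=e^\hbar$, condition (4) is the relation

$$fg-gf=(p-1)\frac{h_1h_2}{h_1-h_2}\,\varphi,\qquad \varphi=(f-g)\Big(\frac f{h_1}-\frac g{h_2}\Big)+\frac{(h_1-h_2)^2}{h_1h_2}. \tag{5}$$

**Theorem 3.** Let $f,g$ be generic $N\times N$ matrices. Then $\det B(z)/\prod_{i\le7}[z-u_i]^N$ lies in $\Theta_N(Nu_8)$, and (P) conserves it up to a factor independent of $z$. In the multiplicative case this gives $N-1$ algebraically independent rational first integrals.

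## 3. Three lemmas

Passing to the opposite algebra of $K$ exchanges the two forms of $N_k$. A statement proved for $k=1$ using only (1) therefore holds for all odd $k$, and holds for even $k$ with all products reversed.

**Lemma 1.** An admissible pair extends uniquely to a solution of (P), and all consecutive pairs are admissible. For odd $k$, $\theta\in K\Theta_2(\eta_{k+1})$ and $\theta'\in K\Theta_2(\eta_{k-1})$,

$$\ell_k(a_k^2\,\theta X_k^{-1}X_{k-1})=0\iff\theta\in K X_{k+1},$$
$$\ell_k(a_k^2X_{k+1}X_k^{-1}\theta')=0\iff\theta'\in X_{k-1}K.$$

*Proof.* Take $k=1$. Put $v_j=(a_j,b_j)^T$ and

$$M(y)=\ell_1\Big(\frac{a_1^2\,v_2v_0^T}{a_1y-b_1}\Big)\in\operatorname{Mat}_2(\mathbb C(y)).$$

For $\theta=\alpha a_2+\beta b_2$ and $\theta'=\alpha'a_0+\beta'b_0$ we have

$$\ell_1(a_1^2\,\theta X_1^{-1}\theta')=(\alpha,\beta)\,M(x_1)\,(\alpha',\beta')^T. \tag{6}$$

Let $w$ be generic, $w'=\eta_1-w$ and $y=\xi_1(w)$. By (T4),

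$$a_1(z)y-b_1(z)=-[z-w][z-w']/a_1(w).$$

Apply (T3) to $[z+u_8-\eta_1]\,a_1^2v_2v_0^T$ at the nine points $u_1,\dots,u_7,w,w'$. With $\mathcal U(z)=\prod_{i=1}^8[z-u_i]$, this gives

$$M(\xi_1(w))=\frac{a_1(w)^3[w-u_8][w+u_8-\eta_1]}{[w-w']}\left(\frac{v_2(w)v_0(w)^T}{\mathcal U(w)}-\frac{v_2(w')v_0(w')^T}{\mathcal U(w')}\right). \tag{7}$$

For $j=0,2$ we have $\det(v_j(w),v_j(w'))=-[w-w'][\eta_1-\eta_j]\neq0$. Hence $\det M\ne0$.

Since $x_1$ is transcendental and $x_0\notin\mathbb C(x_1)$, both entries of $M(x_1)(x_0,-1)^T$ are nonzero. So $\ell_1(N_1)=0$ has the unique solution

$$x_2=(M_{21}x_0-M_{22})(M_{11}x_0-M_{12})^{-1},\qquad M_{ij}=M_{ij}(x_1). \tag{8}$$

Conversely, the row $(n_1,n_2)=(x_2,-1)M(x_1)$ is nonzero and $n_1x_0=n_2$, so $x_0=n_1^{-1}n_2$. Thus $(x_0,x_1)$ and $(x_1,x_2)$ generate the same division algebra, and $(x_1,x_2)$ is admissible. The same argument solves the equation backwards.

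The two equivalences follow from (6), since a nonzero vector in $K^2$ has a one-dimensional annihilator. ∎

**Remark 1.** For commuting unknowns, (7) turns (P) into

$$\frac{X_{k+1}(w)X_{k-1}(w)}{X_{k+1}(w')X_{k-1}(w')}=\frac{\mathcal U(w)}{\mathcal U(w')},\qquad x_k=\xi_k(w),\quad w'=\eta_k-w .$$

Up to normalization of coordinates, this is the Painlevé equation in the form given in [NTY].

In general, multiplying $M$ by a nonzero $r\in\mathbb C(y)$ conjugates the solution (8) by $r(x_1)$. By (7), the evolution of conjugacy classes of pairs is therefore symmetric in all eight $u_i$ when these are distinct modulo $\Gamma$.

**Remark 2.** Suppose the eight $u_i$ are distinct modulo $\Gamma$, $u_7+u_8-h_2\notin\Gamma$, and $B(u_8)$ is also singular. Then $x_2$ also solves the equation with $u_7$ and $u_8$ exchanged. By (7), this exchange multiplies $M$ by a nonconstant Möbius function $r$. So $x_2$ commutes with $r(x_1)$, hence with $x_1$. This forces $fg=gf$.

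Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C$, and put $\mathcal M_K=K\otimes_{\mathbb C}\mathcal M$. We identify $K$-valued functions that agree off a discrete set. A nonzero element of $\mathcal M_K$ is nonzero off a discrete set, as one sees by taking components in a basis of $K$.

**Lemma 2.** The following statements hold along the solution of Lemma 1. Parts (a)–(d) also hold with products reversed.

(a) For $j=k\pm1$, we have $K\Theta_6(2\eta_k+\eta_j)=K\Theta_4(\eta_k+\eta_j)X_k\oplus a_k^2K\Theta_2(\eta_j)$.

(b) If a $K$-valued function $t$ satisfies $tX_k,\ tX_{k+1}\in\mathcal M_K$, then $t\in\mathcal M_K$.

(c) If $t\in\mathcal M_K$ and $tX_k\in K\Theta_{n+2}(h+\eta_k)$ with $n\ge1$, then $t\in K\Theta_n(h)$.

(d) If $\gamma\in K$ and $X_k^{-1}\gamma\in\mathcal M_K$, then $\gamma=0$.

(e) $\Delta_k$ is nonzero off a discrete set.

*Proof.* (a) Let $\theta_1,\dots,\theta_4$ be a basis of $\Theta_4(\eta_k+\eta_j)$. It suffices to show that the six elements $\theta_lX_k$, $a_k^2a_j$, $a_k^2b_j$ are independent over the field $\mathbb C(x_k)$. We check this after specializing $x_k$ to $\xi_k(w)$ with $w$ generic. A relation $\theta X_k+a_k^2\theta'=0$ then forces $\theta'\in\Theta_2(\eta_j)$ to vanish at $w$ and $\eta_k-w$. Since $\eta_k-\eta_j\notin\Gamma$, we get $\theta'=0$, and then $\theta=0$.

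(b) The set $\{m\in\mathcal M_K:tm\in\mathcal M_K\}$ is a right ideal containing $x_k-\xi_k$ and $x_{k+1}-\xi_{k+1}$. It suffices to find a nonzero constant in it. If $x_k$ and $x_{k+1}$ do not commute, take the commutator of these two elements.

Otherwise, choose a nonzero polynomial $\pi$ with $\pi(\xi_k,\xi_{k+1})=0$. It exists because both functions are rational in $z$, rational in $e^z$, or elliptic. The ideal contains $\pi(x_k,x_{k+1})$, which is nonzero by admissibility.

(c) The finitely many coefficients of $t$ in $K$ generate a torsion-free, hence free, right $\mathbb C[x_k]$-module. Taking components, we may assume $t=\sum_jt_j(z)x_k^j$ with $t_j\in\mathcal M$. Specialize $x_k$ to $y=\xi_k(w)$ with $w$ generic. Then $tX_k$ vanishes at $w$ and $\eta_k-w$, so (T2) gives $\sum_jt_jy^j\in\Theta_n(h)$. This holds for infinitely many $y$, so each $t_j$ lies in $\Theta_n(h)$.

(d) The values of an element of $\mathcal M_K$ span a finite-dimensional $\mathbb C$-space. For $\gamma\ne0$, the elements $(x_k-c)^{-1}\gamma$ with $c\in\mathbb C$ are linearly independent.

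(e) Take $k=1$. The equation $X_0\alpha=X_1\beta$, with $\alpha\in K\Theta_3(\eta_1)$ and $\beta\in K\Theta_3(\eta_0)$, consists of five right-linear equations in six unknowns. So it has a solution with $\alpha\ne0$. Then

$$\Delta_1\alpha=Q_1\alpha-a_1^2X_2\beta\in\mathcal M_K.$$

If this element is nonzero, we are done. Otherwise $\Delta_1=0$. In that case $t=a_1^2X_2X_1^{-1}$ satisfies $tX_0=Q_1$ and $tX_1=a_1^2X_2$. By (b) and (c), $t\in K\Theta_4(\eta_1+\eta_2)$, which contradicts the directness of the sum in (a). ∎

Lemmas 1 and 2(e) prove Theorem 1(a). The next lemma links consecutive equations of (P).

**Lemma 3.** There are $\lambda,\mu\in K^\times$ and $\psi\in\mathcal M_K$ such that

$$X_2X_1^{-1}\Delta_2=-\Delta_1\lambda,\qquad \Delta_2X_3^{-1}X_2=-\mu\Delta_3, \tag{9}$$

$$a_2^2X_1=\psi X_2+\mu Q_3. \tag{10}$$

*Proof.* Since $s-\eta_2=2\eta_1+\eta_0$, Lemma 2(a) gives $Q_2=X_1\theta+a_1^2\theta'$ with $\theta\in K\Theta_4(\eta_0+\eta_1)$ and $\theta'\in K\Theta_2(\eta_0)$. Hence

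$$X_2X_1^{-1}\Delta_2=(X_2\theta-a_2^2X_3)+a_1^2X_2X_1^{-1}\theta'.$$

The left side vanishes at $u_1,\dots,u_7$, and the bracket lies in $K\Theta_6(s-\eta_1)$. So $\ell_1$ kills the last term. By Lemma 1, $\theta'=X_0\lambda$ for some $\lambda\in K$, and the last term is $N_1\lambda$. By uniqueness of interpolation, the bracket is $-Q_1\lambda$. This proves the first identity.

Similarly, $s-\eta_2=2\eta_3+\eta_4$ gives $Q_2=\psi X_3+a_3^2\psi'$ with $\psi\in K\Theta_4(\eta_3+\eta_4)$ and $\psi'\in K\Theta_2(\eta_4)$. Hence

$$\Delta_2X_3^{-1}X_2=(\psi X_2-a_2^2X_1)+a_3^2\psi'X_3^{-1}X_2.$$

The bracket lies in $K\Theta_6(s-\eta_3)$. Applying $\ell_3$ gives $\psi'=\mu X_4$, and then the bracket equals $-\mu Q_3$. This proves the other two identities. Finally, $\lambda,\mu\neq0$ because $\Delta_2\ne0$. ∎

## 4. Proof of Theorem 1(b)

Let ${}^*$ denote the substitution $z\mapsto\eta_2-z$. It does not reverse products. We have $\Lambda(z+\delta)=\Lambda^*$, so $C(z+\delta)=B^*\Lambda^*$. Also $AC=B\Lambda$ and $A'=B'(B'^*)^{-1}$. Thus (3) is equivalent to

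$$B\Lambda B'^*\ \text{ is invariant under }{}^*. \tag{11}$$

Abbreviate

$$G=X_1,\quad F=X_2,\quad H=X_3,\quad d=[2z-\eta_2],\quad \varepsilon_j=[\eta_2-\eta_j].$$

Then $F^*=F$, $a_2^*=a_2$, $d^*=-d$ and $\varepsilon_1\varepsilon_3\neq0$. By (T4),

$$a_1^*G-a_1G^*=-d\varepsilon_1,\qquad a_3^*H-a_3H^*=-d\varepsilon_3. \tag{12}$$

Let $\bar B$ be the matrix $B'$ for $(f',g')=(\bar f,\bar g)$. The columns of $B$ and the rows of $\bar B$ are

$$\mathbf c_1=\binom{a_1X_0}{Q_1},\quad \mathbf c_2=\binom{G}{a_1F},\qquad \mathbf r_1=(a_3F,\ H),\quad \mathbf r_2=(Q_3,\ a_3X_4).$$

### The equation implies compatibility

Define the ${}^*$-invariant matrix

$$R=\frac1d\big(\mathbf c_2^*\,\Delta_2\,\mathbf r_1^*-\mathbf c_2\,\Delta_2^*\,\mathbf r_1\big).$$

We show that $R=B\Lambda\bar B^*$ for a gauge matrix $\Lambda$.

**Step 1: the inverse of $F$ cancels from $R$.** By (12),

$$\mathbf c_2^*G-\mathbf c_2G^*=-d\varepsilon_1\binom0F,\qquad H\mathbf r_1^*-H^*\mathbf r_1=-d\varepsilon_3\,(F,0).$$

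Since $N_2=a_2^2GF^{-1}H$, we have

$$\mathbf c_2^*N_2\mathbf r_1^*-\mathbf c_2N_2^*\mathbf r_1=a_2^2(\mathbf c_2^*G-\mathbf c_2G^*)F^{-1}H\mathbf r_1^*+a_2^2\,\mathbf c_2G^*F^{-1}(H\mathbf r_1^*-H^*\mathbf r_1).$$

Therefore

$$R=\frac{\mathbf c_2^*Q_2\mathbf r_1^*-\mathbf c_2Q_2^*\mathbf r_1}{d}+a_2^2\varepsilon_1\binom01H\mathbf r_1^*+a_2^2\varepsilon_3\,\mathbf c_2G^*\,(1,0).$$

So all entries of $R$ lie in $\mathcal M_K$. The last two terms do not contribute to $R_{12}$. Since $G^*Q_2H^*\in K\Theta_{10}(5\eta_2)$, (T5) gives $R_{12}\in K\Theta_6(3\eta_2)$.

**Step 2: the diagonal of $\Lambda$.** Put $\mathbf m=(-a_1FG^{-1},\,1)$ and $\mathbf n=(1,\,-a_3H^{-1}F)^T$. Then

$$\mathbf m\mathbf c_2=0,\quad \mathbf m\mathbf c_1=\Delta_1,\qquad \mathbf r_1\mathbf n=0,\quad \mathbf r_2\mathbf n=\Delta_3.$$

By (12), $\mathbf m\mathbf c_2^*=-d\varepsilon_1FG^{-1}$ and $\mathbf r_1\mathbf n^*=d\varepsilon_3(H^*)^{-1}F$. With (9), these give

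$$\mathbf mR=-\varepsilon_1FG^{-1}\Delta_2\mathbf r_1^*=\varepsilon_1\Delta_1\lambda\,\mathbf r_1^*,$$
$$R\mathbf n^*=-\varepsilon_3\mathbf c_2(\Delta_2H^{-1}F)^*=\varepsilon_3\mathbf c_2\,\mu\Delta_3^*.$$

Set $\lambda_1=\varepsilon_1\lambda$, $\lambda_2=\varepsilon_3\mu$ and

$$S=R-\mathbf c_1\lambda_1\mathbf r_1^*-\mathbf c_2\lambda_2\mathbf r_2^*.$$

Then $\mathbf mS=0$ and $S\mathbf n^*=0$. Linear algebra over $K$ at each $z$ gives $S=\mathbf c_2\,t\,\mathbf r_1^*$ for a $K$-valued function $t$.

**Step 3: the entry $t$.** All entries of $S$ lie in $\mathcal M_K$. Hence so do $GtF^*$, $GtH^*$, $FtF^*$ and $FtH^*$. Lemma 2(b) for $(x_2,x_3)$, after the substitution ${}^*$, gives $Gt,Ft\in\mathcal M_K$. Its reversed form for $(x_1,x_2)$ then gives $t\in\mathcal M_K$.

By Step 1 and (1),

$$GtH^*=S_{12}=R_{12}-a_1X_0\lambda_1H^*-a_3^*G\lambda_2X_4^*\in K\Theta_6(3\eta_2).$$

Two applications of Lemma 2(c) give $t\in K\Theta_2(\eta_2+\eta_3-\eta_1)=K\Theta_2(h_1)$.

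So $\lambda_1,\lambda_2,t$ form a gauge matrix $\Lambda$, and $R=B\Lambda\bar B^*$. This proves (11) for $(\bar f,\bar g)$. For the pair conjugated by $\gamma$ we have $B'=\gamma^{-1}\bar B\gamma$, and the gauge matrix $\Lambda\gamma$ works.

### Compatibility implies the equation

Suppose that $R'=B\Lambda'B'^*$ is ${}^*$-invariant for a gauge matrix $\Lambda'$. Then $J=R^{-1}R'$ is ${}^*$-invariant, so

$$\bar BJ=(\Lambda^{-1}\Lambda')^*B'. \tag{13}$$

The first row of $\Lambda^{-1}\Lambda'$ is $(\gamma,0)$ with $\gamma\in K^\times$. The first row of $B'$ is $\mathbf r_1'=(a_3(a_2f'-b_2),\ a_3g'-b_3)$. Therefore

$$\mathbf r_1J=\gamma\mathbf r_1',\qquad \mathbf r_1^*J=\gamma\mathbf r_1'^*.$$

By (12), $a_3^*\mathbf r_1-a_3\mathbf r_1^*=(0,-d\varepsilon_3)$, and the same holds for $\mathbf r_1'$. So the second row of $J$ is $(0,\gamma)$. The equation $\mathbf r_1J=\gamma\mathbf r_1'$ now gives

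$$J_{11}=\gamma+a_2F^{-1}(\gamma f'-\bar f\gamma),\qquad J_{12}=F^{-1}(\gamma g'-\bar g\gamma). \tag{14}$$

In particular, $FJ_{1j}\in\mathcal M_K$ for $j=1,2$. The second row of (13) gives $Q_3J_{1j}\in\mathcal M_K$. Then (10) gives $GJ_{1j}\in\mathcal M_K$, and Lemma 2(b) gives $J_{1j}\in\mathcal M_K$. Applying Lemma 2(d) to (14), we conclude that $\gamma f'=\bar f\gamma$ and $\gamma g'=\bar g\gamma$. ∎

## 5. The scalar pair and Yamada's theorem

### Scalar form

Let $Y,\bar Y$ be the first components of $\Phi,\bar\Phi$ in (2). Put $\Xi=\Lambda\bar\Phi$, whose first component is $Z=\lambda_1\bar Y$. Then

$$\Phi(z)=B(h_1-z)\Xi(z),\qquad \Phi(z+\delta)=B(z)\Xi(z).$$

Eliminate the second component of $\Xi$ from the two first rows. With $G=X_1$ and (T4), we get

$$G(z)Y(z)-G(h_1-z)Y(z+\delta)+[h_1-h_2][2z-h_1]\,X_0(z)\lambda_1\bar Y(z)=0. \tag{$L_2$}$$

Next, $\Phi(z+\delta)$ equals both $B\,\Xi(z)$ and $B^*\,\Xi(z+\delta)$. Apply $\mathbf m$ to the first expression and $\mathbf m^*$ to the second, and subtract. By (12),

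$$\Delta_1Z(z)-\Delta_1^*Z(z+\delta)+d\varepsilon_1X_2\,(GG^*)^{-1}Y(z+\delta)=0.$$

Eliminate $Z$ using $(L_2)$ and replace $z$ by $z-\delta$. With $\Omega=\Delta_1X_0^{-1}X_1$, the result is

$$\begin{aligned}
&\frac{\Omega(z-\delta)}{[2z-2\delta-h_1]}\Big(Y(z-\delta)-\frac{G(h_1+\delta-z)}{G(z-\delta)}Y(z)\Big)
+\frac{\Omega(h_1-z)}{[2z-h_1]}\Big(Y(z+\delta)-\frac{G(z)}{G(h_1-z)}Y(z)\Big)\\
&\quad-[h_1-h_2][h_1-\delta-h_2][2z-h_1-\delta]\,X_2(z-\delta)\big(G(z-\delta)G(h_1-z)\big)^{-1}Y(z)=0.
\end{aligned}\tag{$L_1$}$$

Fractions are used only for commuting factors.

On a generic orbit $z+\delta\mathbb Z$, every solution of $(L_1)$ arises from some $\Phi$. Indeed, the map $\Xi(z)\mapsto(Y(z),Y(z+\delta))$ is bijective, and the outer coefficients of $(L_1)$ are invertible. Theorem 1 therefore shows that $(L_2)$ carries solutions of $(L_1)$ to solutions of the same equation built from $(\bar f,\bar g)$ with the shifted parameters.

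### The multiplicative case

In this subsection $z,h_1,h_2,u_i$ denote the exponentials of the previous variables, and $q=e^\delta$. Take the $a_k$ constant and, as in [Y1],

$$\xi_0=f(z)=z+\frac{h_1}z,\qquad \xi_1=g(z)=z+\frac{h_2}z,\qquad \xi_2=\bar f(z)=z+\frac{h_1}{qz}.$$

Put $\kappa=h_1/h_2$, $c=(h_1-h_2)^2/h_2$, $\rho=f-g$ and $\tau=f-\kappa g$. Then $\rho\tau+c=h_1\varphi$. This is nonzero, since $\rho\tau=-c$ would contradict admissibility. Define

$$P=(\rho\tau+c)^{-1}(\tau\rho+c).$$

We solve

$$(f-f(z))\,\tilde G=(g-g(z))\,\tilde F \tag{15}$$

with $\tilde F,\tilde G\in Kz+K+Kz^{-1}$. The coefficients of $z^{\pm2}$ force

$$\tilde G=\alpha-\beta z-h_2\beta'/z,\qquad \tilde F=\alpha'-\beta z-h_1\beta'/z.$$

The remaining coefficients give

$$\alpha'-\alpha=\rho\beta,\qquad\alpha'-\kappa\alpha=\tau\beta',\qquad f\alpha-g\alpha'=(h_1-h_2)(\beta'-\beta).$$

The first two equations determine $\alpha$ and $\alpha'$. The third then becomes $(\rho\tau+c)\beta'=(\tau\rho+c)\beta$, that is, $\beta'=P\beta$. So up to a constant right factor, the only solution is

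$$\tilde F(z)=\frac{\tau P-\kappa\rho}{1-\kappa}-z-\frac{h_1P}z,\qquad \tilde G(z)=\frac{\tau P-\rho}{1-\kappa}-z-\frac{h_2P}z. \tag{16}$$

By Lagrange interpolation, the coefficient of $z^3$ in $Q_1$ is $a_0a_1a_2\,\omega$, where

$$\omega=\sum_{i=1}^7\frac{u_i^3}{\prod_{j\le7,\,j\ne i}(u_i-u_j)}\,(\bar f-\bar f(u_i))(g-g(u_i))^{-1}(f-f(u_i)).$$

The coefficient of $z^{-3}$ in $Q_1$ is $u_1\cdots u_8/h_2$ times that of $z^3$.

By (15), $\Delta_1\tilde G=Q_1\tilde G-a_0a_1X_2\tilde F$. This is a Laurent polynomial with exponents between $-4$ and $4$, and it vanishes at $u_1,\dots,u_7$. Its two extreme coefficients come from $Q_1\tilde G$ alone. Hence

$$\Delta_1\tilde G=-a_0a_1a_2\,\omega\,z^{-4}U_P(z),\qquad U_P(z)=(z-u_8P)\prod_{i=1}^7(z-u_i). \tag{17}$$

By Lemma 2(e), $\omega\ne0$. It follows that $\Omega=-a_1^2a_2\,\omega z^{-4}U_P\tilde F^{-1}$, and $(L_1)$ becomes

$$\begin{aligned}
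&\frac{q^5\,U_P(z/q)\,\tilde F(z/q)^{-1}}{z^2-h_1q^2}\Big(Y(z/q)-\frac{g-g(h_1q/z)}{g-g(z/q)}Y(z)\Big)\\
&+\frac{z^8\,U_P(h_1/z)\,\tilde F(h_1/z)^{-1}}{h_1^4(z^2-h_1)}\Big(Y(qz)-\frac{g-g(z)}{g-g(h_1/z)}Y(z)\Big)\\
&+\frac{(h_1-h_2)(h_1/q-h_2)z^2(z^2-h_1q)}{h_1^2}\,\omega^{-1}\big(\bar f-\bar f(z/q)\big)\big(g-g(z/q)\big)^{-1}\big(g-g(h_1/z)\big)^{-1}Y(z)=0.
\end{aligned}\tag{18}$$

### The commutative case

If $fg=gf$, then $P=1$, $\tilde F=f-f(z)$, and $U_P$ is Yamada's polynomial $U$. Write $g=w+w'$ with $ww'=h_2$. Substituting his definitions of $P_n$ and $P_d$ into his polynomial $V$ gives

$$(w-w')V(f_0,f)=qh_2^4\,g\Big(\frac{U(w')}{w'^4}(f_0-\bar f(w))(f-f(w))-\frac{U(w)}{w^4}(f_0-\bar f(w'))(f-f(w'))\Big).$$

By Remark 1, his equation $V(\bar f,f)=0$ is (P) for $k=1$. His second equation is (P) for $k=2$, by the same computation.

Evaluating (17) at $z=w$ gives $\omega\,w^{-4}U(w)=(\bar f-\bar f(w))(f-f(w))$. Also $(f-f(w))(f-f(w'))=h_1\varphi$. Since $V$ is linear in $f_0$, its value at $f_0=\bar f(w)$ now gives

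$$V(f_0,f)=qh_1h_2^3\,(h_2-h_1/q)\,g\varphi\,\omega^{-1}(f_0-\bar f).$$

So (18) is exactly Yamada's equation $L_1=0$. After $z\mapsto z/q$ and a constant rescaling of $\bar Y$, our $(L_2)$ is his $L_2=0$. (The factor printed there as $f-f(z)$ should read $f-f(z/q)$.)

## 6. Proof of Theorem 2

**Existence.** Let $K$ be the division algebra of fractions of the Ore ring generated by the meromorphic functions of a variable $x$ and an element $y$ with $y\,\phi(x)=\phi(x+\hbar)\,y$. Put $x^\circ=h_1-x$ and $D_\theta=\theta(x)y-\theta(x^\circ)$. Take

$$f=\xi_0(x),\qquad g=D_{b_1}D_{a_1}^{-1}.$$

By (T4),

$$X_0(z)a_0(x)=-[x-z][x^\circ-z],$$
$$X_1(z)D_{a_1}=[x-z][x+z-h_2]\,y-[x^\circ-z][x^\circ+z-h_2].$$

Multiply the second identity on the right by $[x-z][x^\circ+\hbar-z]$. This gives (4) with

$$\tilde X_0=D_{a_1}[x-z][x^\circ+\hbar-z],$$
$$\tilde X_1=-a_0(x)\big([x+z-h_2][x+\hbar-z]\,y-[x^\circ+z-h_2][x^\circ+\hbar-z]\big).$$

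By (T4), these lie in $K\Theta_2(h_1+\hbar)$ and $K\Theta_2(h_2+\hbar)$ respectively.

We have $(ga_1(x)-b_1(x))\,y=ga_1(x^\circ)-b_1(x^\circ)$, and both sides are nonzero because $\xi_1(x)\neq\xi_1(x^\circ)$. So $y$ lies in the division algebra generated by $g$ and the functions of $x$. The element $f$ commutes with all functions of $x$. For $\hbar\notin\Gamma$ it does not commute with $y$, by (T4). Hence $fg\ne gf$.

**Invariance.** Now let $K$ be arbitrary and assume (4). Put

$$\mathcal U_\hbar=[z-u_8-\hbar]\prod_{i\le7}[z-u_i].$$

The function $\Delta_1\tilde X_1=Q_1\tilde X_1-a_1^2X_2\tilde X_0$ lies in $K\Theta_8(s+\hbar)$ and vanishes at $u_1,\dots,u_7$. By (T2) and Lemma 2(e), it is a nonzero constant times $\mathcal U_\hbar$. Rescale $\tilde X_0,\tilde X_1$ on the right to make this constant $1$. Since $\mathcal U_\hbar$ is central,

$$\Delta_1\tilde X_1=\tilde X_1\Delta_1=\mathcal U_\hbar. \tag{19}$$

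Put $\tilde X_2=\tilde X_1X_2X_1^{-1}$. Then

$$\tilde X_2X_1=\tilde X_1X_2,\qquad a_1^2\tilde X_2X_0=\tilde X_1Q_1-\mathcal U_\hbar.$$

By Lemma 2(b) and (c), $\tilde X_2\in K\Theta_2(\eta_2+\hbar)$.

Next, $\tilde X_2\Delta_2=\tilde X_2Q_2-a_2^2\tilde X_1X_3$ also lies in $K\Theta_8(s+\hbar)$ and vanishes at $u_1,\dots,u_7$. After rescaling $\tilde X_2$ on the left, we get $\tilde X_2\Delta_2=\Delta_2\tilde X_2=\mathcal U_\hbar$. Put $\tilde X_3=X_2^{-1}X_3\tilde X_2$. Then

$$X_2\tilde X_3=X_3\tilde X_2,\qquad a_2^2X_1\tilde X_3=Q_2\tilde X_2-\mathcal U_\hbar.$$

By Lemma 2(b) and (c), $\tilde X_3\in K\Theta_2(\eta_3+\hbar)$. So $(\bar f,\bar g)$ is an $\hbar$-pair.

**The multiplicative relation.** By (16), condition (4) says $P=p$, that is, $\tau\rho+c=p(\rho\tau+c)$. Since $\tau\rho-\rho\tau=(\kappa-1)(fg-gf)$, this is (5). ∎

By (4) and (19), the quantum Lax equation is $(L_1)$ with

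$$\Omega=\mathcal U_\hbar\,\tilde X_0^{-1}.$$

Thus quantization moves the eighth singular point from $u_8$ to $u_8+\hbar$. In the multiplicative case the quantum Lax equation is (18) with $P=p$.

## 7. Proof of Theorem 3

By Amitsur's theorem, two generic $N\times N$ matrices generate a division algebra $K$. So the preceding identities hold between rational matrix functions of the entries of $f,g$.

Expanding the $2N\times2N$ determinant and using (1) shows that $\det B\in\Theta_{8N}(Ns)$. For $i\le7$ the matrix $B(u_i)$ has rank $N$, so $\det B$ vanishes there to order at least $N$. The first claim follows from (T2).

We have $\det B=\pm\det X_1\det\Delta_1$ and $\det\bar B=\pm\det X_3\det\Delta_3$. Taking determinants in (9) gives

$$\det\lambda\,\det B=\pm\det X_2\det\Delta_2=\pm\det\mu\,\det\bar B.$$

This proves conservation.

In the multiplicative case, $\det(f-f(z))$ and $\det(g-g(z))$ are coprime Laurent polynomials. By (15), the second divides $\det\tilde G$. Comparing the ranges of exponents and the leading terms shows that $\det\tilde G=\det(g-g(z))$. So by (17), the conserved quantity is the characteristic polynomial of $P$. Note that $\det P=1$.

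Replace $(\rho,\tau)$ by $(r\rho,r\tau)$ and let $r\to\infty$. Then $P$ tends to the group commutator $(\rho\tau)^{-1}\tau\rho$. Every element of $SL_N(\mathbb C)$ is such a commutator [S]. Hence the $N-1$ remaining coefficients of the characteristic polynomial of $P$ satisfy no polynomial relation. ∎
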